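# A one-equation proof that the double shuffle Lie algebra injects into the Kashiwara–Vergne Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the double shuffle Lie algebra $\mathfrak{ds}$ injects into the Kashiwara–Vergne Lie algebra $\mathfrak{krv}$. After a linear change of variables, the stuffle relations with one factor of depth one become a single equation. Writing this equation backwards shows that the associated derivation is special, and the equation itself is then the divergence condition. The argument uses only elementary manipulations of words.

## §1. Background and main statement

Let ${\rm Lie}[x,y]\subset\mathbb Q\langle x,y\rangle$ be the free Lie algebra on $x$ and $y$. Everything below is graded, so the results extend term by term to the degree completions. We write $(P|w)$ for the coefficient of a word $w$ in a polynomial $P$. If $P$ has no constant term, we set
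$$P=P_xx+P_yy=xP^x+yP^y.$$

**Definition of $\mathfrak{ds}$.** Put $y_i=x^{i-1}y$ for $i\ge1$. The *double shuffle Lie algebra* consists of the $f\in{\rm Lie}[x,y]$ having only terms of degree $\ge3$ and satisfying
$$\sum_{w\in st(u,v)}(f|w)=0\tag{1}$$
for all non-empty words $u,v$ in the $y_i$ which are not both powers of $y$.¹ Here $st(u,v)$ is the stuffle product, counted with multiplicities. We only need the *depth-one relations*, those with $u=y_k$. The list $st(y_k,v)$ is obtained from $v=y_{i_1}\cdots y_{i_r}$ by inserting $y_k$ in one of the $r+1$ possible places, or by adding $k$ to one of the $r$ indices.

By Racinet's theorem [11], $\mathfrak{ds}$ is closed under the Poisson bracket
$$\{f,f'\}=D_f(f')-D_{f'}(f)+[f,f'],$$
where $D_f$ is the derivation $x\mapsto0$, $y\mapsto[y,f]$.

> ¹ This is the usual definition. Racinet's correction term changes only the coefficients of the powers of $y$, so his relations imply (1). The conditions printed in [14] also imply (1), so Theorem 1 covers both versions.

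**Definition of $\mathfrak{krv}$.** For Lie polynomials $g,h$ homogeneous of degree $n\ge3$, let $D_{g,h}$ be the derivation $x\mapsto[x,h]$, $y\mapsto[y,g]$. It is *special* if it kills $x+y$. It satisfies the *divergence condition* if, for some constant $\lambda$,
$$tr(h_xx+g_yy)=\lambda\,tr\bigl((x+y)^n-x^n-y^n\bigr),\tag{2}$$
where $tr$ is the projection onto words modulo rotation. The $D_{g,h}$ having both properties span the *Kashiwara–Vergne Lie algebra* $\mathfrak{krv}$ of Alekseev and Torossian [2], whose bracket is the commutator.

Schneps [13] constructed the injection $\mathfrak{ds}\hookrightarrow\mathfrak{krv}$ assuming a relation announced by Écalle [4], and obtained the divergence condition from a cyclic property of stuffle coefficients due to Carr and Schneps [3]. Unconditional proofs were given in 2025 by Schneps [14] and Kawamura [8], using mould theory, and by Enriquez and Furusho [5], using stabilizers. Ren [12] then found a much shorter proof that the derivation is special, by comparing the shuffle and stuffle antipodes. His argument also gives an additional symmetry, but it relies on the earlier work for the divergence condition. Kawamura and Maesaka [9] have shown, with the help of flexion theory, that the depth-one relations characterize the Kashiwara–Vergne solutions. Here we prove the whole of the following theorem directly.

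**Theorem 1.** *Let $f\in\mathfrak{ds}$ be homogeneous of degree $n\ge3$, and put $g=f(-x-y,-y)$. There is a unique Lie polynomial $h$ of degree $n$ such that*

*(i) $D_{g,h}$ is special, and*

*(ii) $D_{g,h}$ satisfies (2), with $\lambda=-\frac1n(f|x^{n-1}y)$.*

*The assignment $f\mapsto D_{g,h}$ extends linearly to an injective Lie algebra morphism $\mathfrak{ds}\hookrightarrow\mathfrak{krv}$.*

**Remark.** Furusho's injection $\mathfrak{grt}\hookrightarrow\mathfrak{ds}$ [6] takes $\psi$ to $f=\psi(x,-y)$, for which $g=\psi(-x-y,y)$. A special derivation is determined by its value on $y$, so composing with Theorem 1 gives the injection $\mathfrak{grt}\hookrightarrow\mathfrak{krv}$ of [2].

Let $\mu$ be the linear map which contracts a repeated letter in all possible ways:
$$\mu(a_1\cdots a_n)=\sum_{i\,:\,a_i=a_{i+1}}a_1\cdots a_i\,a_{i+2}\cdots a_n\qquad(a_j\in\{x,y\}).$$
The proof rests on the equation
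$$\boxed{\ \mu(g)+g^y=-c\,q,\qquad\text{where } q=(x+y)^{n-1}-y^{n-1}\ }\tag{3}$$
and $c$ is a constant. Lemmas 1 and 2 show that the depth-one relations are equivalent to (3). Lemma 3 deduces (i) from (3), and Lemma 4 identifies (3) with (ii).

Several of the ingredients have appeared before. The map $\mu$ and its link with the divergence come from the Goldman–Turaev theory of [1]. Up to conventions and a change of variables, (3) is Kuno's linearized emergent pentagon equation [10], and also the reduced coaction equation of Howarth and Ren [7]. Those papers relate it to $\mathfrak{krv}$ under additional symmetry hypotheses. The criterion $g_y=g^y$ for a special derivation is essentially in [13, Theorem 2.1], and we reprove it by Dynkin's bracketing argument. Translation invariance is used as in [11], and comparison with the backwards-written relation is also central in [12]. Our contribution is the direct derivation of (3), together with the observation that its reversal makes any additional hypothesis unnecessary. No result of these papers is used in the proof, apart from the fact that $\mathfrak{ds}$ and $\mathfrak{krv}$ are Lie algebras.

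## §2. Proof of the main statement

Write $\overleftarrow P$ for the polynomial $P$ with all its words reversed. A Lie polynomial $P$ homogeneous of degree $m\ge2$ has the following standard properties, each immediate by induction on brackets.

* **(a)** $P(x-t,y)=P$ for all $t\in\mathbb Q$. Hence $\partial P=0$, where $\partial$ is the derivation $x\mapsto1$, $y\mapsto0$.
* **(b)** $\overleftarrow P=(-1)^{m-1}P$.
* **(c)** $(P|x^m)=(P|y^m)=0$, and the part of $P$ linear in $x$ is a multiple of $ad(y)^{m-1}(x)$.

Let $W\subset\mathbb Q\langle x,y\rangle$ be the unital subalgebra freely generated by the $y_i$, and put $y_0=1$. Every word is uniquely of the form $ux^a$, with $u$ a word in the $y_i$ and $a\ge0$. Let $d$ be the derivation $y_i\mapsto y_{i-1}$ of $W$, and extend it linearly to $\mathbb Q\langle x,y\rangle$ by $d(ux^a)=d(u)x^a$.

**Lemma 1.** *A Lie polynomial $f$ homogeneous of degree $n\ge3$ satisfies the depth-one relations if and only if*
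$$df=c\,(-x)^{n-1}+b\,y^{n-1}\tag{4}$$
*for some constants $b$ and $c$. In that case $c=(f|x^{n-1}y)$.*

*Proof.* Let $\pi$ be the projection onto $W$ which kills the words ending in $x$. Let $\delta_k$ be the derivation of $W$ taking $y_i$ to $y_{i-k}$ if $i\ge k$, and to $0$ otherwise. The description of $st(y_k,v)$ in §1 says that
$$(\delta_k\pi f\,|\,v)=\sum_{w\in st(y_k,v)}(f|w).$$
The depth-one relations thus require all these coefficients to vanish, except for $(k,v)=(n,1)$ and $(k,v)=(1,y^{n-1})$. Setting $d_t=\sum_{k\ge1}t^{k-1}\delta_k$, we can write them as
$$d_t\pi f=c\,t^{n-1}+b\,y^{n-1}\qquad\text{for all }t\in\mathbb Q,\tag{5}$$
where necessarily $c=\delta_n\pi f=(f|x^{n-1}y)$.

For a polynomial $p(x)$ we have
$$d_t\bigl(p(x)y\bigr)=p(t)+\frac{p(x)-p(t)}{x-t}\,y,$$
as one sees by taking $p=x^{i-1}$. So $d_t$ takes $y$ to $1$, and $(x-t)^ay$ to $(x-t)^{a-1}y$ for $a\ge1$. In other words $d_t\tau_t=\tau_td$ on $W$, where $\tau_t$ is the automorphism $x\mapsto x-t$, $y\mapsto y$. Since
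$$\pi\tau_t(ux^a)=(-t)^a\tau_t(u)\qquad(u\in W),\tag{6}$$
it follows that $d_t\pi\tau_t=\pi\tau_td$ on all of $\mathbb Q\langle x,y\rangle$.

By (a), the left side of (5) is therefore $\pi\tau_t(df)$. Its right side is $\pi\tau_t\bigl(c(-x)^{n-1}+by^{n-1}\bigr)$. By (6), a polynomial $\sum_a u_ax^a$ with $u_a\in W$ is killed by every $\pi\tau_t$ only if $\sum_a(-t)^au_a=0$ for all $t$, that is, only if it is zero. Hence (5) is equivalent to (4). $\square$

**Lemma 2.** *Let $\sigma$ be the automorphism $x\mapsto x+y$, $y\mapsto y$. Every non-empty word $w$ satisfies*
$$\mu(\sigma w)+(\sigma w)^y=\sigma(dw+\partial w).$$

*Proof.* The polynomial $\sigma w$ is a product of factors equal to $x+y$ or $y$. Passing to $(\sigma w)^y$ deletes the first factor. By multilinearity, $\mu(\sigma w)$ is the sum of the results of applying $\mu$ to each pair of adjacent factors. For $\ell\in\{x+y,\,y\}$ we have
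$$\mu\bigl((x+y)\ell\bigr)=\ell,\qquad\mu(y\ell)=y.$$
So the left side of the lemma is $\sigma$ applied to the sum of all the words obtained from $w$ by deleting

* either the first letter, or a letter following a $y$; or
* an $x$ which is not the last letter of $w$.

A position occurring in both lists is counted twice.

Write $w=y_{i_1}\cdots y_{i_r}x^a$. The first list deletes the first letter of each $y_{i_j}$, which gives $dw$. If $a>0$, it also deletes the first letter of $x^a$. This has the same effect as deleting the last letter of $w$, so it completes the second list to $\partial w$. If $a=0$, the second list already gives $\partial w$. $\square$

**Corollary.** *Let $f$ be a Lie polynomial homogeneous of degree $n\ge3$, and put $g=f(-x-y,-y)$. Then $f$ satisfies the depth-one relations if and only if $g$ satisfies (3) for some $c$. In that case $c=(f|x^{n-1}y)$.*

*Proof.* We have $g=(-1)^n\sigma f$ and $\partial f=0$, so Lemma 2 gives $\mu(g)+g^y=(-1)^n\sigma(df)$. Thus (4) is equivalent to
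$$\mu(g)+g^y=-c\,(x+y)^{n-1}+(-1)^nb\,y^{n-1}.$$
The coefficient of $y^{n-1}$ on the left is $n(g|y^n)=0$. This forces $(-1)^nb=c$, and the equation becomes (3). $\square$

**Lemma 3.** *If a Lie polynomial $g$ homogeneous of degree $n\ge3$ satisfies (3), then $[x,h]+[y,g]=0$ for some Lie polynomial $h$ homogeneous of degree $n$.*

*Proof.* Reversal commutes with $\mu$ and fixes $q$. By (b), it takes $g$ to $(-1)^{n-1}g$ and $g^y$ to $(-1)^{n-1}g_y$. Writing (3) backwards therefore gives $\mu(g)+g_y=(-1)^ncq$. Subtracting (3), we obtain
$$g_y-g^y=\kappa q,\qquad\kappa=\bigl(1+(-1)^n\bigr)c.$$

The part of $[y,g]$ made up of words beginning and ending in $y$ is $y(g_y-g^y)y=\kappa\,yqy$. As $n\ge3$, both $y^{n-1}xy$ and $y^{n-2}xy^2$ thus have coefficient $\kappa$ in $[y,g]$. But their coefficients in $ad(y)^n(x)$ are $-n$ and $\binom n2$, which have opposite signs. By (c) we get $\kappa=0$, so $g_y=g^y$. Consequently
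$$[y,g]_y\,y=yg_yy-gy=-xg^xy.\tag{7}$$

Let $\rho$ be the linear map $a_1\cdots a_m\mapsto[a_1,[a_2,\dots,[a_{m-1},a_m]\dots]]$, and let $N$ multiply each word by its number of $y$'s. Every Lie polynomial $P$ satisfies Dynkin's identity in the form
$$\rho(P_yy)=NP.\tag{8}$$
Indeed, this holds for $P=x$ and $P=y$. Moreover $\rho(PU)=[P,\rho U]$ whenever $P$ is Lie and $U$ has no constant term. So if (8) holds for $P$ and $Q$, then
$$\rho\bigl([P,Q]_yy\bigr)=\rho(PQ_yy-QP_yy)=[P,NQ]-[Q,NP]=N[P,Q].$$

Applying $\rho$ to (7) now gives $N[y,g]=-[x,\rho(g^xy)]$. The operator $N$ preserves ${\rm Lie}[x,y]$, commutes with $ad(x)$, and is invertible on the span of the words containing $y$. Hence $h=N^{-1}\rho(g^xy)$ has the required property. $\square$

**Lemma 4.** *Let $g,h$ be Lie polynomials homogeneous of degree $n\ge3$ with $[x,h]+[y,g]=0$. Then (2) is equivalent to (3) with $c=-n\lambda$.*

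*Proof.* For a word $w$ of degree $n$, let $\langle P|w\rangle$ be the sum of the coefficients in $P$ of the $n$ rotations of $w$, counted with multiplicity. Two polynomials homogeneous of degree $n$ have the same trace exactly when all these sums agree. Put
$$E=h_xx+g_yy,\qquad T=(x+y)^n-x^n-y^n.$$

The hypothesis says that
$$\Phi:=xh+yg=hx+gy,$$
so the coefficient of a word in $\Phi$ is unchanged by rotation. If $w$ ends in the letter $a$, the second expression for $\Phi$ gives $(E|w)=(\Phi|wa)$. Writing $w^{[i]}$ for $w$ with its $i$-th letter doubled, we deduce that
$$\langle E|w\rangle=\sum_{i=1}^n(\Phi\,|\,w^{[i]}).$$
For $w=yv$, the first expression for $\Phi$ turns this into
$$\langle E|yv\rangle=(g|yv)+\sum_{i=1}^{n-1}(g\,|\,v^{[i]})=\bigl(g^y+\mu(g)\,\big|\,v\bigr).$$
On the other hand $\langle T|yv\rangle=n\,(q|v)$.

Every word other than $x^n$ has a rotation of the form $yv$. For the remaining word we have $\langle E|x^n\rangle=n(h|x^n)=0=\langle T|x^n\rangle$. So $tr(E)=\lambda\,tr(T)$ if and only if $\mu(g)+g^y=n\lambda q$. $\square$

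**Proof of Theorem 1.** By the Corollary, $g$ satisfies (3) with $c=(f|x^{n-1}y)$. Lemma 3 provides an $h$ satisfying (i), and Lemma 4 then gives (ii). A polynomial commuting with a letter is a polynomial in that letter. By (c), it follows that $h$ is unique, and that $D_{g,h}(y)=[y,g]$ vanishes only when $f=0$. So $f\mapsto D_{g,h}$ defines an injective linear map $\mathfrak{ds}\to\mathfrak{krv}$.

Let $\gamma$ be the automorphism $x\mapsto-x-y$, $y\mapsto-y$, so that $g=\gamma(f)$. The derivation $\gamma D_f\gamma^{-1}$ kills $x+y$ and takes $y$ to $[y,g]$, so it equals $D_{g,h}$. Finally, $[D_f,D_{f'}]$ kills $x$, and the Jacobi identity gives
$$[D_f,D_{f'}](y)=\bigl[y,\ D_f(f')-D_{f'}(f)+[f,f']\bigr].$$
Thus $[D_f,D_{f'}]=D_{\{f,f'\}}$, and $f\mapsto\gamma D_f\gamma^{-1}$ preserves brackets. $\square$

**Remark.** Lemma 4 and the Corollary are equivalences. So in each degree $n\ge3$, the map $f\mapsto D_{g,h}$ is a bijection from the Lie polynomials satisfying only the depth-one relations onto $\mathfrak{krv}$. This recovers the Lie algebra form of the theorem of Kawamura and Maesaka [9]. The equality $\kappa=0$ in Lemma 3 also recovers the known vanishing of $(f|x^{n-1}y)$ for even $n$.

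**Example.** For $f=[x,[x,y]]+[[x,y],y]$ we have $c=1$ and $df=x^2-y^2$. Then $g=-[x,[x,y]]$ and $\mu(g)+g^y=-xy-yx-x^2=-q$. Lemma 3 gives $h=[y,[x,y]]$, and $tr(h_xx+g_yy)=-tr(x^2y+xy^2)$, which is (2) with $\lambda=-\frac13$.
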